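\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\title{J{\o}rgensen inequalities and collars of optimal order\\
in complex and quaternionic hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\langle g,h\rangle\subset{\rm Sp}(n,1)$ be discrete and non-elementary, with $g$ loxodromic. Cao and Parker proved that a certain product $P$ of cross-ratios is at least $M_g^{-2}-M_g^{-1}$. We prove $P\ge m_g^{-2}-1$, where $m_g\le M_g$ is explicit. As a function of $m_g$, this is optimal up to an additive constant $3/2$. We also prove an inequality that needs no smallness assumption on $g$. For each $g$ of translation length $\ell\le1$ it determines the infimum of $P$ up to a factor depending only on $n$. As a consequence, the optimal collar width about a closed geodesic of length $\ell\le 1$ is $\frac2{n+1}\log\frac1\ell+O(1)$ in complex hyperbolic $n$-manifolds and $\frac2{n+4}\log\frac1\ell+O(1)$ in quaternionic ones, for $n\ge2$.
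\end{abstract}

\section{Introduction}

Let $\F$ be $\C$ or $\HH$. Write vectors of the right vector space $\F^{n+1}$ as $z=(z_0,z_1,z_2)$ with $z_0\in\F^{n-1}$, and put
\[
\ip zw=w_0^*z_0-\bar w_1z_2-\bar w_2z_1 .
\]
The group preserving this form is ${\rm U}(n,1)$ or ${\rm Sp}(n,1)$. It acts on the hyperbolic space ${\bf H}^n_\F$ of negative lines, whose boundary consists of the null lines. We use the same letter for a vector and its line. Distance is given by $\cosh\frac12\rho(x,y)=|\ip xy|$ when $\ip xx=\ip yy=-1$. A group is \emph{elementary} if it has a finite orbit in ${\bf H}^n_\F\cup\partial{\bf H}^n_\F$.

After conjugation, a loxodromic element has the form
\[
g=\diag(L,\lambda,\bar\lambda^{-1}),\qquad L=\diag(\lambda_1,\dots,\lambda_{n-1}),\qquad |\lambda_j|=1,\quad |\lambda|=e^t>1 .
\]
We always assume this form. The fixed points of $g$ are $u=(0,1,0)$ and $v=(0,0,1)$, and its translation length is $\ell=2t$. For another element $h$, let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be its lower right $2\times2$ block, and put
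\[
P(h)=|ad|^{1/2}|bc|^{1/2}=\bigl|[h(u),u,v,h(v)]\bigr|^{1/2}\,\bigl|[h(u),v,u,h(v)]\bigr|^{1/2}.
\]
The second expression uses the cross-ratio of \cite{CP}.

\subsection*{Previous results}

Put $M_g=2\max_j|\lambda_j-1|+|\lambda-1|+|\bar\lambda^{-1}-1|$. Cao and Parker \cite[Theorem 1.1]{CP} proved the following analogue of J{\o}rgensen's inequality \cite{J}. If $M_g<1$ and $\langle g,h\rangle$ is discrete and non-elementary, then
\begin{equation}\label{CP}
P(h)\ge\frac{1-M_g}{M_g^2}.
\end{equation}
This improved results of Jiang, Kamiya and Parker \cite{JKP}, Kim \cite{K} and Markham \cite{M}. Following Meyerhoff \cite{Me} and Markham and Parker \cite{MP}, they applied \eqref{CP} to a suitable power of $g$. This gives a collar of width $\frac1{n+1}\log\frac1\ell-O(1)$ about a short closed geodesic in a quaternionic hyperbolic $n$-manifold. In the complex case the same method gives the coefficient $\frac1n$.

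To my knowledge, \eqref{CP} has remained the best inequality of its kind for these groups. It is, for instance, the one used in \cite{GMT2,GMuT}. For the subgroup ${\rm SL}(2,\C)$ of ${\rm Sp}(1,1)$, Gongopadhyay, Mishra and Tiwari \cite{GMT1} showed that it is strict and asked for the sharp bound.

\subsection*{New results}

For $q\in\F\setminus\{0\}$ let $\arg q=\arccos(\Re q/|q|)\in[0,\pi]$. Define
\[
\Theta=\min\bigl\{\pi,\ \arg\lambda+\max_j\arg\lambda_j\bigr\},\qquad
m_\pm=|e^{\pm t+i\Theta}-1|,\qquad m_g=m_++m_- ,
\]
where an empty maximum is $0$. The triangle inequality gives
$m_\pm\le|e^{\pm t+i\arg\lambda}-1|+\max_j|\lambda_j-1|$. Hence $m_g\le M_g$.

\begin{mthm}\label{A}
If $g$ is loxodromic and $\langle g,h\rangle$ is discrete and non-elementary, then
\[
m_g^2\,\bigl(1+P(h)\bigr)\ge1 .
\]
For every $n\ge1$ and $m>0$ there is such a pair with $m_g=M_g=m$ and $P(h)<m^{-2}+\frac12$.
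\end{mthm}

Whenever $M_g<1$ we have $m_g^{-2}-1\ge M_g^{-2}-1>M_g^{-2}-M_g^{-1}$. So Theorem \ref{A} is strictly stronger than \eqref{CP} for every $g$ to which \eqref{CP} applies, and the unbounded loss $M_g^{-1}$ becomes a constant. The leading term can improve too. If $\lambda=e^t$ and $\max_j\arg\lambda_j=t$, then $m_g^{-2}\sim2M_g^{-2}$ as $t\to0$.

The next theorem removes the smallness assumption and treats each $g$ individually. For a boundary point $z\ne u,v$ put
\[
D_g(z)=\frac{|\ip{gz}z|}{|z_1||z_2|},\qquad \omega_g(z)=\inf_{k\ge1}D_{g^k}(z),\qquad \omega(g)=\sup_z\omega_g(z).
\]
We shall see that $t^2\le\omega_g(z)\le m_g$. Let
\[
J(g)=\inf\{P(h):\langle g,h\rangle\text{ is discrete and non-elementary}\}.
\]
This is the best possible right-hand side of \eqref{CP} for the given $g$. The constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $n$.

\begin{mthm}\label{B}
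Let $g$ be any loxodromic element.
\begin{enumerate}
\item[(i)] If $\langle g,h\rangle$ is discrete and non-elementary, then
\[
\omega_g(hu)\,\omega_g(h^{-1}u)\,P(h)\gtrsim e^{-(4n+3)\ell}.
\]
\item[(ii)] If $\ell\le1$, then $J(g)\asymp\omega(g)^{-2}$.
\end{enumerate}
\end{mthm}

If $g$ lies in a discrete group $G$, its \emph{collar width} is half the infimum of the distances from its axis to the other $G$-translates of that axis.

\begin{mthm}\label{Cthm}
Let $n\ge2$ and $0<\ell\le1$. Put $\beta=\frac2{n+1}$ if $\F=\C$, and $\beta=\frac2{n+4}$ if $\F=\HH$.
\begin{enumerate}
\item[(i)] The infimum of $J(g)$ over all $g$ of translation length $\ell$ is $\asymp\ell^{-2\beta}$.
\item[(ii)] In every discrete group, every element of translation length $\ell$ has collar width at least $\beta\log\frac1\ell-O(1)$. For each $\ell$ there is a discrete free group of rank two with a generator of translation length $\ell$ and collar width at most $\beta\log\frac1\ell+O(1)$.
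\end{enumerate}
\end{mthm}

The exponent $\beta$ exceeds the earlier $\frac1n$ for all $n\ge2$ in the complex case. It exceeds the earlier $\frac1{n+1}$ for all $n\ge3$ in the quaternionic case. In these dimensions there are elements $g$ for which (i) gains a power of $\ell$ over \eqref{CP}, even when \eqref{CP} is applied to all powers of $g$; see the end of Section \ref{secC}.

I do not determine the best additive constant in Theorem \ref{A}, and the factor $e^{-(4n+3)\ell}$ is not claimed to be optimal for large $\ell$. The constants in Theorems \ref{B} and \ref{Cthm} depend on the Margulis constant and are not computed.

Theorem \ref{A} uses J{\o}rgensen's iteration $h\mapsto hgh^{-1}$, as \cite{CP} does. The new ingredient is Proposition \ref{key}. It is a substitute for the identity $ad-bc=1$, which gives a bound of this strength in ${\rm SL}(2,\C)$. The idea of deriving a discreteness criterion from the Margulis lemma, with a power of $g$ that depends on the boundary point, was used for real hyperbolic parabolic maps by Erlandsson and Zakeri \cite{EZ}.

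\section{Preliminaries}

We use three standard facts about discrete groups of isometries of ${\bf H}^n_\F$; see \cite{Bo}.
\begin{enumerate}
\item[(F1)] Two loxodromic elements of a discrete group that share one fixed point share both.
\item[(F2)] (Margulis lemma.) There is $\varepsilon_n>0$ such that elements of a discrete group moving a given point less than $\varepsilon_n$ generate a virtually nilpotent group.
\item[(F3)] The limit set of an infinite, discrete, virtually nilpotent group has one or two points. It is also the limit set of every infinite subgroup.
\end{enumerate}

Note that $P(h)=0$ exactly when $h\{u,v\}$ meets $\{u,v\}$. So by (F1), if $\langle g,h\rangle$ is discrete, the following are equivalent: $P(h)>0$; $h$ does not preserve $\{u,v\}$; $\langle g,h\rangle$ is non-elementary.

Put $\Psi_s=\diag(I,e^s,e^{-s})$ and $o=(u+v)/\sqrt2$. The axis of $g$ is $\gamma(s)=\Psi_so$, and $g\gamma(s)=\gamma(s+t)$. Each $\Psi_s$ commutes with $g$ and preserves $D_g$. Multiplying $h$ on either side by $\Psi_s$ or by a power of $g$ does not change $|ad|$ or $|bc|$. We call $h$ \emph{balanced} if $|a|=|d|$ and $|b|=|c|$. If $P(h)>0$, then $\Psi_sh\Psi_{s'}$ is balanced for suitable $s,s'$.

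\subsection*{Inequalities for $h$}

Let $p=h^{-1}u$ and $q=h^{-1}v$. These are null vectors with $\ip pq=-1$. Put
\[
A=\bar q_2p_1,\qquad B=\bar q_1p_2,\qquad\text{so that}\quad q_0^*p_0=A+B-1 .
\]
Then $|A|=|ad|$ and $|B|=|bc|$. Write $P=P(h)$ and
\begin{gather*}
N=|A|+|B|,\qquad T=|A||A-1|+|B||B-1|,\\
\Pi=|p_0||q_0|,\qquad \Gamma=\bigl(\Pi^2-|q_0^*p_0|^2\bigr)^{1/2}.
\end{gather*}
The next lemma refines the computation in \cite[Lemma 2.2]{CP} by keeping the Gram determinant $\Gamma^2$.

\begin{lem}\label{gram}
We have
\begin{gather}
\Pi\le2P,\qquad \Pi\le|A+B|,\qquad 2P\le N\le2P+1,\label{g1}\\
N\Gamma^2\le8P^2,\label{g2}\\
T^2+N^2\Gamma^2\le(2P+1)(2P+5)P^2.\label{g3}
\end{gather}
\end{lem}

\begin{proof}
Put $x=p_1\bar p_2$ and $y=q_1\bar q_2$. Then $|xy|=P^2$ and $\Re(xy)=\Re(A\bar B)$. Since $p$ and $q$ are null,
\[
\Pi^2=4\Re x\,\Re y=2\Re(x\bar y)+2\Re(xy)\le2|A||B|+2\Re(A\bar B)=|A+B|^2-(|A|-|B|)^2 .
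\]
This gives the first two inequalities of \eqref{g1}. Also $(|A|-|B|)^2=N^2-4P^2$, so $2P\le N$. Subtracting $|A+B-1|^2$ from the last display gives
\[
\Gamma^2\le2\Re(A+B)-1-N^2+4P^2 .
\]
Therefore
\begin{equation}\label{defect}
0\le2N-2\Re(A+B)\le4P^2-(N-1)^2-\Gamma^2 .
\end{equation}
In particular $N\le2P+1$ and $N\Gamma^2\le4NP^2-N(N-1)^2$. So \eqref{g2} follows from $4(N-2)P^2\le N(N-1)^2$. This is trivial for $N\le2$, and follows from $4P^2\le N^2$ for $N>2$.

Finally, $|A-1|^2=(|A|-1)^2+2(|A|-\Re A)$, and similarly for $B$. By \eqref{defect},
\begin{align*}
|A||A-1|^2+|B||B-1|^2
&\le|A|(|A|-1)^2+|B|(|B|-1)^2+N\bigl(2N-2\Re(A+B)\bigr)\\
&\le N(N-1)^2+(4-3N)P^2+N\bigl(4P^2-(N-1)^2-\Gamma^2\bigr)\\
&=(N+4)P^2-N\Gamma^2 .
\end{align*}
By Cauchy--Schwarz, $T^2$ is at most $N$ times the left side. With $N\le2P+1$ this gives \eqref{g3}.
\end{proof}

\begin{lem}\label{matrix}
Let $P>0$ and $T_1=\max\{T,2P^2\}$. Then the matrix
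\[
Q=\begin{pmatrix}T_1+2P^2&N\Gamma\\ N\Gamma&2P\end{pmatrix}
\]
has operator norm at most $4P(1+P)$.
\end{lem}

\begin{proof}
As $Q$ is a symmetric $2\times2$ matrix with positive trace, its norm is its larger eigenvalue. The lower right entry of $4P(1+P)I-Q$ is positive. So it suffices to show that the determinant of this matrix,
\[
2P(2P+1)(2P^2+4P-T_1)-N^2\Gamma^2,
\]
is non-negative. If $T_1=2P^2$, it equals $8P^2(2P+1)-N^2\Gamma^2$, which is non-negative by \eqref{g1} and \eqref{g2}. If $T_1=T$, then by \eqref{g3} it is at least
\[
2P(2P+1)(2P^2+4P-T)+T^2-(2P+1)(2P+5)P^2=\bigl(T-P(2P+1)\bigr)^2+2P^2(2P+1).\qedhere
\]
\end{proof}

\subsection*{Inequalities for $g$}

\begin{lem}\label{split}
Let $p$ be any null vector. There are $\kappa\in\F$ and $r\in[0,m_-]$ such that, with $r_\pm=(m_\pm^2-r^2)^{1/2}$, the vector $z=gp-p\kappa$ satisfies
\[
p_0^*z_0=0,\qquad|z_0|=r|p_0|,\qquad|z_1|\le r_+|p_1|,\qquad|z_2|\le r_-|p_2| .
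\]
The vector $g^{-1}p-p\bar\kappa$ satisfies the same relations with $r_+$ and $r_-$ interchanged.
\end{lem}

\begin{proof}
Take $\kappa=p_0^*Lp_0/|p_0|^2$, or $\kappa=1$ if $p_0=0$. Put $r^2=1-|\kappa|^2$. The statements about $z_0$ hold because $L$ is unitary.

Write $\lambda=e^t\zeta$, so that $\bar\lambda^{-1}=e^{-t}\zeta$. Every element $\kappa'=x\kappa x^{-1}$ is a convex combination of unit scalars with argument at most $\max_j\arg\lambda_j$. Each of these makes an angle at most $\Theta$ with $\zeta$. Hence $\Re(\bar\zeta\kappa')\ge\cos\Theta$, and
\[
|e^{\pm t}\zeta-\kappa'|^2\le e^{\pm2t}+1-r^2-2e^{\pm t}\cos\Theta=m_\pm^2-r^2 .
\]
If $p_1\neq0$ then $z_1=(e^t\zeta-p_1\kappa p_1^{-1})p_1$, and if $p_1=0$ then $z_1=0$. This bounds $z_1$, and $z_2$ is treated in the same way. For $g^{-1}$, replace $(t,\zeta,\kappa)$ by $(-t,\bar\zeta,\bar\kappa)$.
\end{proof}

\begin{lem}\label{disp}
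Every null vector $p$ satisfies $t^2|p_1||p_2|\le|\ip{gp}p|\le m_g|p_1||p_2|$.
\end{lem}

\begin{proof}
With $z$ as in Lemma \ref{split}, $\ip{gp}p=\ip zp=-\bar p_1z_2-\bar p_2z_1$. This gives the upper bound.

For the lower bound we may assume $p_1p_2\ne0$. After applying some $\Psi_s$ and a scalar, $p_2=1$ and $|p_1|=1$. Let $x=\Re p_1=|p_0|^2/2\in[0,1]$. Then
\[
\ip{gp}p=p_0^*Lp_0-(e^t\zeta p_1\zeta^{-1}+e^{-t}\bar p_1)\zeta .
\]
The bracket has real part $2x\cosh t$, and its imaginary part has modulus at least $2\sqrt{1-x^2}\sinh t$. Thus
\[
|\ip{gp}p|\ge2\sqrt{x^2+\sinh^2t}-2x\ge2\cosh t-2\ge t^2.\qedhere
\]
\end{proof}

In particular $(kt)^2\le D_{g^k}(z)\le m_{g^k}$, so the infimum defining $\omega_g(z)$ is attained.

\section{Proof of Theorem \ref{A}}

\begin{prop}\label{key}
Let $P=P(h)>0$, and let $\left(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\right)$ be the lower right block of $hgh^{-1}$. Then
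\[
|b'c'|\le m_g^2P^2,\qquad |a'd'|\le1+m_g^2P(1+P).
\]
\end{prop}

\begin{proof}
With $p=h^{-1}u$ and $q=h^{-1}v$ we have
\[
|b'c'|=|\ip{gp}p||\ip{gq}q|,\qquad|a'd'|=|\ip{gp}q||\ip{gq}p|.
\]
The first inequality follows from Lemma \ref{disp}. For the second, consider the sesquilinear form
\[
\Phi(z,w)=\ip zw+\ip pw\ip zq .
\]
Since $\ip pq=-1$, we have $\Phi(p,\cdot)=0$ and $\Phi(\cdot,q)=0$. For either choice of sign,
\begin{equation}\label{both}
|a'd'|=\bigl|1+\Phi(g^{\pm1}p,g^{\pm1}q)\bigr| .
\end{equation}
Apply Lemma \ref{split} to $p$, obtaining $z,r,r_\pm$, and to $q$, obtaining $w,s,s_\pm$. Then $\Phi(gp,gq)=\Phi(z,w)$, and
\begin{align*}
\Phi(z,w)={}&\bar w_2(p_1\bar q_2-1)z_1+\bar w_1(p_2\bar q_1-1)z_2+\bar w_1p_2\bar q_2z_1+\bar w_2p_1\bar q_1z_2\\
&-w_0^*p_0(\bar q_1z_2+\bar q_2z_1)-(\bar w_1p_2+\bar w_2p_1)q_0^*z_0+w_0^*(z_0+p_0q_0^*z_0).
\end{align*}

We estimate the terms. The scalars $p_1\bar q_2$ and $A$ have the same modulus and real part, so $|p_1\bar q_2-1|=|A-1|$. Likewise $|p_2\bar q_1-1|=|B-1|$. The next three estimates are immediate if $p_0=0$ or $q_0=0$, so suppose neither vanishes. The component of $p_0$ orthogonal to $q_0$ has length $\Gamma/|q_0|$, and $w_0$ is orthogonal to $q_0$. Hence $|w_0^*p_0|\le s\Gamma$. Similarly $|q_0^*z_0|\le r\Gamma$.

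For the last term put $\xi=q_0^*z_0$ and $y=z_0+p_0\xi$. Then $|y|^2=|z_0|^2+|p_0|^2|\xi|^2$ and $q_0^*y=(A+B)\xi$. So the component of $y$ orthogonal to $q_0$ has squared length
\[
|z_0|^2+\frac{|\xi|^2}{|q_0|^2}\bigl(\Pi^2-|A+B|^2\bigr)\le|z_0|^2,
\]
by \eqref{g1}. Thus $|w_0^*y|\le|w_0||z_0|=rs\Pi\le2Prs$. Altogether,
\begin{align*}
|\Phi(gp,gq)|\le{}&r_+s_-|A||A-1|+r_-s_+|B||B-1|+(r_+s_++r_-s_-)P^2\\
&+s\Gamma(r_+|A|+r_-|B|)+r\Gamma(s_-|A|+s_+|B|)+2Prs .
\end{align*}

The same bound holds for $|\Phi(g^{-1}p,g^{-1}q)|$ with the subscripts $+$ and $-$ interchanged. Put $r_1=(r_++r_-)/2$ and $r_2=(r_+-r_-)/2$, so that $0\le r_2\le r_1$. Define $s_1,s_2$ in the same way. Averaging the two bounds and using \eqref{both} gives
\begin{align*}
|a'd'|-1&\le T(r_1s_1-r_2s_2)+2P^2(r_1s_1+r_2s_2)+N\Gamma(r_1s+rs_1)+2Prs\\
&\le(T_1+2P^2)r_1s_1+N\Gamma(r_1s+rs_1)+2Prs
=\begin{pmatrix}r_1&r\end{pmatrix}Q\begin{pmatrix}s_1\\ s\end{pmatrix}.
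\end{align*}
In the second line we replaced $T$ by $T_1$ and dropped the term $(2P^2-T_1)r_2s_2\le0$.

The vector $(r_1,r)$ is the average of $(r_+,r)$ and $(r_-,r)$, which have lengths $m_+$ and $m_-$. So its length is at most $m_g/2$. The same holds for $(s_1,s)$. Lemma \ref{matrix} now gives $|a'd'|-1\le m_g^2P(1+P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $G=\langle g,h\rangle$ be discrete and non-elementary. Put $h_0=h$, $h_{k+1}=h_kgh_k^{-1}$ and $P_k=P(h_k)$. If the loxodromic element $h_{k+1}$ preserves $\{u,v\}$, then its fixed point set $h_k\{u,v\}$ equals $\{u,v\}$. By induction no $h_k$ preserves $\{u,v\}$. Hence $P_k>0$ for all $k$.

Suppose that $\vartheta=m_g^2(1+P_0)<1$. If $P_k\le P_0$, Proposition \ref{key} gives
\[
P_{k+1}^2\le m_g^2\bigl(1+m_g^2P_k(1+P_k)\bigr)P_k^2\le m_g^2(1+P_k)P_k^2\le\vartheta P_k^2 .
\]
So $(P_k)$ is strictly decreasing.

Choose $s,s'$ with $\Psi_sh_k\Psi_{s'}$ balanced, and round them to multiples of $t$. This gives an element $f_k=g^{i_k}h_kg^{j_k}\in G$ with $P(f_k)=P_k$. By \eqref{g1}, its four lower right entries have modulus at most $e^{2t}\sqrt{2P_0+1}$. Hence $|\ip{f_ko}o|$ is bounded. The $f_k$ are distinct isometries, because the $P_k$ are distinct, and they move $o$ a bounded distance. This contradicts discreteness.

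For the examples, choose $t$ with $2\sinh t=m$. There is a hyperbolic orbifold that is a disc with cone points of orders $2$ and $3$ and a geodesic boundary of length $2t$. Its Fuchsian group is non-elementary. It is generated by $g=\diag(e^t,e^{-t})$ and some $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in{\rm SL}(2,\R)$ with $\operatorname{tr}h=0$ and $\operatorname{tr}(gh)=\pm1$. Thus $a=-d=\pm1/m$ and $bc=-1-m^{-2}$. Embed ${\rm SL}(2,\R)$ in ${\rm U}(n,1)$ by
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto I_{n-1}\oplus\begin{pmatrix}a&ib\\-ic&d\end{pmatrix}.
\]
Then $m_g=M_g=m$ and $P(h)=m^{-2}\sqrt{1+m^2}<m^{-2}+\frac12$.
\end{proof}

\section{Proof of Theorem \ref{B}}

\subsection*{A bound for every translation length}

\begin{lem}\label{long}
If $\langle g,h\rangle$ is discrete and non-elementary, then $P(h)\gtrsim e^{-(4n+3)\ell}$.
\end{lem}

\begin{proof}
We use only that $g$ and $hgh^{-1}$ generate a discrete group and have no common fixed point. Replacing $h$ by $\Psi_sh\Psi_{s'}$ conjugates this pair, so we may assume that $h$ is balanced. Then $P=|a||b|$, and $\bigl||a|-|b|\bigr|\le1$ by \eqref{g1}.

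If $|b|\le|a|$, put $\gamma'(s)=h\gamma(s)$ and $g'=hgh^{-1}$. Otherwise put $\gamma'(s)=h\gamma(-s)$ and $g'=hg^{-1}h^{-1}$. In both cases $g'\gamma'(s)=\gamma'(s+t)$, and
\[
\cosh\tfrac12\rho(\gamma(s),\gamma'(s))\le\max\{|a|,|b|\}+\min\{|a|,|b|\}\cosh2s\le1+2\sqrt P\,e^{2|s|}.
\]
Suppose that $Pe^{(4n+3)\ell}$ is below a sufficiently small constant depending on $n$. Then $\rho(\gamma(s),\gamma'(s))<\varepsilon_n/2$ for $0\le s\le(4n+3)t$. Hence $f=g^{-1}g'$ moves $\gamma(jt)=g^jo$ less than $\varepsilon_n$ for $0\le j\le4n+2$. Put
\[
G_j=\langle g^{-i}fg^i:0\le i\le j\rangle,\qquad\text{so that}\quad G_{j+1}=\langle G_j,\,g^{-1}G_jg\rangle .
\]
By (F2), $G_{4n+2}$ is virtually nilpotent.

Suppose $G_{4n+1}$ is infinite. By (F3), $G_{4n+1}$ and $g^{-1}G_{4n+1}g$ have the same limit set, of one or two points. This set is invariant under $g$ and $f$, and hence under $g'$. So $g$ and $g'$ have a common fixed point, a contradiction.

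Suppose $G_{4n+1}$ is finite. The fixed sets $Z_0\supset\dots\supset Z_{4n+1}$ of the groups $G_j$ are non-empty, connected, complete, totally geodesic submanifolds. Their real dimensions are at most $4n$. So for some $j$ we have $Z_j=Z_{j+1}=Z_j\cap g^{-1}Z_j$, and comparing dimensions gives $gZ_j=Z_j$. Since $f$ fixes $Z_j$ pointwise, $g'=g$ on $Z_j$. Then $g$ and $g'$ have the same attracting fixed point, again a contradiction.
\end{proof}

\subsection*{A visual distance}

For negative or null lines $x,y$ put
\[
\delta(x,y)^2=\frac{|\ip xy|}{|\ip xo||\ip yo|}.
\]
Choose representatives $x=o+x'$ with $x'$ in the closed unit ball of the positive definite space $o^\perp$. Then $\delta(x,y)^2=|1-\ip{x'}{y'}|$, so
\begin{equation}\label{euclid}
|x'-y'|^2\le2\delta(x,y)^2 .
\end{equation}
If $z$ is null, then
\[
1-\ip{x'}{y'}=(1-\ip{x'}{z'})+(1-\ip{z'}{y'})-\ip{x'-z'}{y'-z'}.
\]
With \eqref{euclid}, this gives the well-known inequality $\delta(x,y)\le\delta(x,z)+\delta(z,y)$. In particular $\delta$ is a metric on the boundary sphere.

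Negative and null vectors satisfy $\Re(\bar x_2x_1)\ge0$. Also $|\ip{g^kx}o|=|e^{kt}x_1+e^{-kt}x_2|/\sqrt2$. It follows that $|\ip xo|^2\ge|x_1||x_2|$ and
\begin{equation}\label{lip}
e^{-|k|t}\le\frac{|\ip{g^kx}o|}{|\ip xo|}\le e^{|k|t},\qquad \delta(g^kx,g^ky)\le e^{|k|t}\delta(x,y).
\end{equation}

\subsection*{Proof of (i)}

Let $\eta\in(0,\frac12]$ be a small constant depending on $n$, to be chosen below. By Dirichlet's theorem on simultaneous approximation, there is $\ell_0=\ell_0(n,\eta)>0$ such that every $g$ with $\ell\le\ell_0$ has a positive power with $m_{g^k}\le\eta$. If $\ell>\ell_0$, then $\omega_g\ge\ell_0^2/4$ everywhere, and (i) follows from Lemma \ref{long}.

Now let $\ell\le\ell_0$. Put $D=\omega_g(hu)$ and $D'=\omega_g(h^{-1}u)$. Lemma \ref{disp} and Theorem \ref{A}, applied to the power just found, give
\[
D,D'\le\eta,\qquad P\ge\eta^{-2}-1\ge\eta^{-1}.
\]
The implied constants in the rest of this argument do not depend on $\eta$. As in Lemma \ref{long}, we may assume that $h$ is balanced; this does not change $P$, $D$ or $D'$. Put $o'=ho$ and $C=|\ip{o'}o|$. Then $C\le|a|+|b|\le\sqrt{4P+1}\lesssim\sqrt P$.

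Let $z=hu$, and choose $f=g^k$ with $k\ge1$ and $D_f(z)=D$. Then $kt\le\sqrt\eta$ by Lemma \ref{disp}. We have $|\ip zo|^2\ge|z_1||z_2|=P$ and $|\ip z{o'}|=1/\sqrt2$. Hence
\[
\delta(z,o')^2\le\frac1{C\sqrt P},\qquad\delta(fz,z)^2\lesssim D .
\]
Now $\delta(fo',o')\le\delta(fo',fz)+\delta(fz,z)+\delta(z,o')$. With \eqref{lip} this gives
\[
U:=\frac{|\ip{fo'}{o'}|}{2C}\lesssim C\,\delta(fo',o')^2\lesssim\sqrt P\,D+\frac1{\sqrt P}.
\]
The element $h^{-1}$ is also balanced, with the same $P$ and $C$. So the same argument gives $f'=hg^jh^{-1}$ with $0<jt\le\sqrt\eta$ and
\[
U':=\frac{|\ip{f'o}o|}{2C}\lesssim\sqrt P\,D'+\frac1{\sqrt P}.
\]

Multiply $o'$ by a unit scalar so that $\ip{o'}o=-C$. Put $R=\sqrt{U'/U}$ and $y=o+o'R$. Then $\ip yy=-(1+2RC+R^2)$, and by \eqref{lip},
\[
|\ip{fy}y|\le e^{\sqrt\eta}(1+2RC)+2R^2CU .
\]
Therefore
\[
\cosh\tfrac12\rho(fy,y)\le e^{\sqrt\eta}+RU=e^{\sqrt\eta}+\sqrt{UU'} .
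\]
Interchanging $o$ with $o'$ and $R$ with $1/R$ gives the same bound for $f'$.

The loxodromic elements $f$ and $f'$ have no common fixed point. So (F2) and (F3) give $e^{\sqrt\eta}+\sqrt{UU'}\ge\cosh(\varepsilon_n/2)$. For small $\eta$ it follows that
\[
1\lesssim UU'\lesssim PDD'+D+D'+P^{-1}\le PDD'+3\eta .
\]
Choosing $\eta$ small enough gives $PDD'\gtrsim1$. \qed

\subsection*{Proof of (ii)}

The lower bound for $J(g)$ follows from (i). The upper bound follows from the next lemma, which is an application of Klein's combination argument.

\begin{lem}\label{free}
If $\ell\le1$, there is $h$ such that $\langle g,h\rangle$ is discrete and free of rank two, and
\[
P(h)\lesssim\omega(g)^{-2},\qquad\rho(o,ho)\le2\log\frac1{\omega(g)}+O(1).
\]
\end{lem}

\begin{proof}
Choose $z$ with $\omega:=\omega_g(z)\ge\omega(g)/2$. After applying some $\Psi_s$ and scaling, $|z_1|=|z_2|=1$. Then $|\ip zo|^2\le2$. Note that $\omega\le m_g<5$. Let $V$ be the open $\delta$-ball in the boundary with centre $z$ and radius $R=c_0\sqrt\omega$, where $c_0$ is a small absolute constant.

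We claim that $g^kV\cap V=\emptyset$ for $k\ne0$. If $|k|t\le1$, then by \eqref{lip} the map $g^k$ is $e$-Lipschitz and $\delta(g^kz,z)^2\ge\omega/(2e)$. This proves the claim for such $k$ when $c_0$ is small. If $|k|t>1$, consider the ratio $|w_1|/|w_2|$. For small $c_0$ it lies in $[\frac12,2]$ for all $w\in V$, by \eqref{euclid}. The map $g^k$ multiplies it by $e^{2kt}\notin[\frac14,4]$. This proves the claim.

Put $z_+=z$. As the boundary is connected, there is a boundary point $z_-$ with $\delta(z_-,z)=R/2$. Let $V_\pm$ be the open balls of radius $R/5$ about $z_\pm$. They are disjoint subsets of $V$. Both miss the non-empty open set $W=\{w:0.7R<\delta(w,z)<R\}\subset V$.

For a boundary point $w\neq u,v$ we have $\delta(w,u)^2\le2|w_2|/|w_1|$ and $\delta(w,v)^2\le2|w_1|/|w_2|$. Hence
\[
\delta(\Psi_sw,u)\,\delta(w,v)\le2e^{-s}
\]
for every boundary point $w$. Choose $s$ with $4e^{-s}=(R/5)^2$. The stabiliser of $o$ consists of unitary matrices, preserves $\delta$, and is transitive on the boundary. Take $K_\pm$ in it with $K_+u=z_+$ and $K_-v=z_-$, and put $h=K_+\Psi_sK_-^{-1}$.

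Then $h^{\pm1}$ maps the complement of $V_\mp$ into $V_\pm$. So every non-trivial reduced word in $g$ and $h$ maps $W$ into $V_+\cup V_-$ or into the complement of $V$. Thus it moves $W$ off itself, and the group is free and discrete. Finally, the entries of $h$ have modulus at most $e^s\asymp\omega^{-1}$, and $\rho(o,ho)=2s$.
\end{proof}

\section{Proof of Theorem \ref{Cthm}}\label{secC}

Put $(n_*,\nu)=(n,1)$ if $\F=\C$, and $(n_*,\nu)=(n+1,3)$ if $\F=\HH$. Then $\nu=\dim_\R\Im\F\le n_*$ and $\beta=2/(n_*+\nu)$. For $x=(s,\varphi)\in\R\times\R^{n_*-1}$ let
\[
g(x)=\diag\bigl(e^{i\varphi_1},\dots,e^{i\varphi_{n-1}},e^{s+i\varphi_n},e^{-s+i\varphi_n}\bigr),
\]
with the convention $\varphi_n=0$ when $\F=\C$. Every loxodromic isometry of translation length $2t$ is conjugate to some $g(t,\varphi)$.

For a null vector $z$ with $|z_1|,|z_2|\le2$, and for $|x|\le1$, Taylor's formula gives
\begin{equation}\label{taylor}
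\ip{g(x)z}z=\Lambda_z(x)+O(|x|^2).
\end{equation}
Here $\Lambda_z$ is real linear and has norm $O(1)$. It takes values in $\Im\F$, because $\ip{g(-x)z}z$ is the conjugate of $\ip{g(x)z}z$. So at most $\nu$ of the $n_*$ directions contribute to first order. This is the source of the improved exponent.

\begin{prop}\label{omega}
Let $n\ge2$ and $0<\ell\le1$. Every $g$ of translation length $\ell$ has $\omega(g)\lesssim\ell^\beta$. Some $g$ of translation length $\ell$ has $\omega(g)\gtrsim\ell^\beta$.
\end{prop}

\begin{proof}
\emph{Upper bound.} Let $g=g(t,\varphi)$, and let $z$ be null. We may assume $|z_1|=|z_2|=1$. For $0<\epsilon\le1$ consider the symmetric convex body
\[
S=\{x\in\R^{n_*}:|x|\le\sqrt\epsilon,\ |\Lambda_z(x)|\le\epsilon\}.
\]
It contains the product of a ball of radius $\sqrt\epsilon/2$ in an $(n_*-\nu)$-dimensional subspace of $\ker\Lambda_z$ and a ball of radius $\asymp\epsilon$ in the orthogonal complement. So its volume is $\gtrsim\epsilon^{(n_*+\nu)/2}=\epsilon^{1/\beta}$.

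The lattice $\mathbb Z(t,\varphi)+\bigl(\{0\}\times2\pi\mathbb Z^{n_*-1}\bigr)$ has covolume $(2\pi)^{n_*-1}t$. Take $\epsilon=C_1t^\beta$, with $C_1$ large depending on $n$. If $\epsilon>1$, then $\omega_g(z)\le m_g<5\epsilon$. Otherwise Minkowski's convex body theorem gives a non-zero lattice point $x\in S$. Since $|x|\le1$, its first coordinate is $kt$ with $k\ne0$, and we may take $k\ge1$. Then $g(x)=g^k$, and \eqref{taylor} gives $D_{g^k}(z)\lesssim\epsilon$.

\emph{Lower bound.} We fix one boundary point $z$ and choose $\varphi$ at random. Take $z_0=(\xi_1,\dots,\xi_{n-1})$ with all entries non-zero and $|z_0|^2=2$.

If $\F=\C$, let $z=(z_0,1,1)$. Then $\Lambda_z(s,\varphi)=i\sum_r\varphi_r|\xi_r|^2$.

If $\F=\HH$, with imaginary units $i,{\bf j},{\bf k}$, let $z=(z_0,1+{\bf j},1)$. Take $\xi_1$ real. If $n\ge3$, take $\xi_2$ so that $\bar\xi_2i\xi_2$ is a multiple of ${\bf j}$. Then
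\[
\Lambda_z(s,\varphi)=\sum_{r<n}\varphi_r\bar\xi_ri\xi_r-2s{\bf j}-2\varphi_n(i+{\bf k}).
\]
Thus $\varphi\mapsto\Lambda_z(0,\varphi)$ is onto $\Im\F$, except when $\F=\HH$ and $n=2$. In that case $\Lambda_z:\R^3\to\Im\HH$ is bijective.

Regard $\varphi$ as a point of the torus $\mathbb T=(\R/2\pi\mathbb Z)^{n_*-1}$. Suppose $g(s,\varphi)$ fixes the line $z$. The last two coordinates force $s=0$ and $e^{i\varphi_n}=\pm1$. The other coordinates then force $g(s,\varphi)=\pm I$. So the stabiliser of $z$ in $\R\times\mathbb T$ is a finite group $\{0\}\times Z$, and the orbit map into the boundary sphere is an immersion.

Let $\epsilon$ be small, depending on $n$. Suppose that $s>0$ and $D_{g(s,\varphi)}(z)\le\epsilon$. Then $s\le\sqrt\epsilon$ by Lemma \ref{disp}. By \eqref{euclid} and \eqref{lip}, the points $g(s,\varphi)z$ and $z$ are at Euclidean distance $O(\sqrt\epsilon)$ on the sphere. By compactness and the immersion property, there is $\varphi_0\in Z$ such that $(s,\varphi-\varphi_0)$ has a representative $x\in\R^{n_*}$ with $|x|\lesssim\sqrt\epsilon$. Then \eqref{taylor} gives $|\Lambda_z(x)|\lesssim\epsilon$.

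Now let $\varphi$ be uniformly distributed in $\mathbb T$, and put $g=g(t,\varphi)$. For each $k\ge1$, the point $k\varphi$ is also uniformly distributed. If $\Lambda_z(0,\cdot)$ is onto, the previous paragraph shows that the event $D_{g^k}(z)\le\epsilon$ has probability $\lesssim\epsilon^{(n_*-1-\nu)/2+\nu}$, and that it is empty unless $k\lesssim\sqrt\epsilon/t$. In the exceptional case $|x|\lesssim\epsilon$, so the event has probability $\lesssim\epsilon^2$ and is empty unless $k\lesssim\epsilon/t$. Summing over $k$, we get in every case
\[
\operatorname{Prob}\bigl(\omega_g(z)\le\epsilon\bigr)\lesssim\epsilon^{1/\beta}/t .
\]
This probability is less than $1$ when $\epsilon$ is a sufficiently small multiple of $t^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Part (i) follows from Theorem \ref{B}(ii) and Proposition \ref{omega}.

For (ii) we use the inequality $\cosh\rho(\gamma,h\gamma)\ge|ad|+|bc|$, valid for every $h$ \cite[Proposition 4.2]{CP}. Suppose $g$ and $h$ lie in a discrete group and $h\gamma\ne\gamma$. Then $\langle g,h\rangle$ is non-elementary, so
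\[
\cosh\rho(\gamma,h\gamma)\ge2P(h)\gtrsim\ell^{-2\beta}.
\]
This gives the lower bound for the collar width. For the examples, take $g$ with $\omega(g)\gtrsim\ell^\beta$, and take $h$ from Lemma \ref{free}. Then $h\gamma\ne\gamma$ and $\rho(\gamma,h\gamma)\le\rho(o,ho)\le2\beta\log\frac1\ell+O(1)$.
\end{proof}

The same argument with Theorem \ref{A} gives the explicit bound $\cosh2r\ge2(1-m_g^2)/m_g^2$ for the collar width $r$. This improves the bound $2(1-M_g)/M_g^2$ of \cite{CP}.

Finally, we compare Theorem \ref{Cthm}(i) with \eqref{CP} applied to all powers of $g=g(t,\varphi)$. If some matrix representing the isometry $g^k$ has $M\le\epsilon$, then $kt\lesssim\epsilon$ and $k\varphi$ is within $O(\epsilon)$ of $Z$. For random $\varphi$, the probability that this happens for some $k\ge1$ is $\lesssim\epsilon^{n_*}/t$. So for each $\ell\le1$ there is a $g$ all of whose positive powers have $M\gtrsim\ell^{1/n_*}$. For this $g$, the best bound that \eqref{CP} yields is $O(\ell^{-2/n_*})$, while Theorem \ref{Cthm} gives $P(h)\gtrsim\ell^{-4/(n_*+\nu)}$. The latter is larger by a power of $1/\ell$ whenever $n_*>\nu$, that is, for $n\ge2$ if $\F=\C$ and for $n\ge3$ if $\F=\HH$.

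\end{document}
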